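\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\mO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\title{Matching Bounds for Star Stencils of Arbitrary Dimension\\ in the External Memory Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hupp and Jacob studied the constant in the leading term of the non-compulsory I/Os for one update of a $d$-dimensional grid by the $s$-star stencil. Their bounds agree for $d=2$, differ by a factor of $\sqrt2$ for $d=3$, and differ by about $d/e$ for large $d$. We show that in every dimension this term is asymptotic to $\gamma_d(2s)^{d/(d-1)}N/(BM^{1/(d-1)})$, where $N$ is the grid size, $M$ the memory size and $B$ the block size. The constant $\gamma_d$ is the value of a geometric optimization problem, and it does not change if stencils may be evaluated in parts. We do not obtain a closed form for $\gamma_d$, but we improve both known bounds for every $d\ge3$. The explicit bounds differ by a factor of $\sqrt{3/2}$ for $d=3$, by less than $9/4$ for all $d$, and by less than $7/4$ for all large $d$.
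\end{abstract}

\section{Introduction}

Finite difference methods update each point of a grid from the values of nearby points. Little arithmetic is done per point, so the cost is governed by memory traffic. Every algorithm must read the input and write the output once. The remaining I/Os are called \emph{non-compulsory}, and they measure how well an algorithm uses locality.

Hupp and Jacob~\cite{HJ} determined the constant of the leading term of these I/Os for star stencils in two dimensions. They asked for the constant in higher dimensions, and they expected that their lower bound survives if stencils can be evaluated in parts. This paper characterizes the constant in every dimension, shows that partial evaluation does not affect it, and estimates it up to a factor that does not depend on the dimension.

The lower bound passes from an algorithm to a continuous object, which we call a plan. It then uses the fact that the rounds of an algorithm must fill space, which an isoperimetric inequality for a single round cannot detect. The upper bound turns any plan back into an algorithm. Good plans come from $\pm1$ matrices of large determinant and from random translates of a projected $\ell^1$-ball.

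We first state the problem and the results and review earlier work. The lower bounds are proved in \S\ref{sec:lower}. The algorithmic framework is developed in \S\ref{sec:frame} and applied in \S\ref{sec:upper}. Open questions are collected in \S\ref{sec:disc}.

\subsection{Problem Definition}

\paragraph{Computational Model.}
We use the external memory model~\cite{AV} with one processor and the conventions of~\cite{HJ}. Internal memory holds $M$ items, and an I/O transfers a block of at most $B$ items. I/Os are \emph{simple}: they move items rather than copy them. Each input is initially stored once, and the algorithm chooses the data layout.

\paragraph{Task.}
The grid $[k_1]\times\dots\times[k_d]$ has $N=\prod k_i$ points. Each point carries an input vertex and an output vertex. Output $y$ depends on the inputs $y+v$ of the grid with $\|v\|_1\le s$. We call the contribution of $y+v$ to $y$ the \emph{term} $(y,v)$. All outputs must be written to external memory. Let $C_s(k_1,\dots,k_d)$ be the least number of I/Os needed.

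In the \emph{atomic} version, considered in~\cite{HJ}, all terms of an output are formed in one step. In the \emph{partial} version, a term can be formed whenever its input is in internal memory, and partial results of the same output can be combined whenever they are in internal memory. A partial result is one item and belongs to one output. In both versions a computation step concerns a single output. If terms are recomputed, we consider only the occurrence that enters the stored result.

\subsection{Results}

Fix $d\ge2$ and $s\ge1$. Asymptotic statements about algorithms refer to
\[
M/B\to\infty\quad\text{and}\quad \min_i k_i/m\to\infty,\qquad\text{where } m=(M/2s)^{1/(d-1)}.
\]
The assumptions of~\cite{HJ} imply these conditions. The constants $\gamma_d$ and $\kappa_d$ below are defined in \S\ref{sec:notation} and depend only on $d$. Informally, $\kappa_d$ is the least perimeter per unit volume of a partition of $\R^d$ into cells of volume at most one, where perimeter is measured with respect to the $\ell^1$-ball.

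\begin{thm}\label{thm:match}
In both the atomic and the partial version,
\[
C_s(k_1,\dots,k_d)=\left(2+\bigl(\gamma_d+o(1)\bigr)\,\frac{(2s)^{d/(d-1)}}{M^{1/(d-1)}}\right)\frac NB .
\]
\end{thm}

In this normalization the bounds of~\cite{HJ} are
\[
\ell_d:=\frac{2(d-1)}{(d!)^{1/(d-1)}}\ \le\ \gamma_d\ \le\ 2(d-1),
\]
together with the upper bound $4/\sqrt3$ for $d=3$ and $s\le3$. Let $D_d$ be the largest determinant of a $d\times d$ matrix with entries $\pm1$, and let $F_d=\lfloor\frac{d-1}2\rfloor!\,\lceil\frac{d-1}2\rceil!$.

\begin{thm}\label{thm:const}\leavevmode
\begin{enumerate}
\item[(a)] $\gamma_d\le 2(d-1)\max\{D_d,F_d\}^{-1/(d-1)}\le4e$ for all $d\ge2$.
\item[(b)] $\gamma_d>\ell_d$ for all $d\ge3$.
\item[(c)] $\liminf_{d\to\infty}\gamma_d>6.23$, whereas $\ell_d\to2e=5.43\ldots$
\item[(d)] $\gamma_d=\bigl(1+\mO(\frac{\log d}d)\bigr)\kappa_d$, and bands parallel to a coordinate axis are optimal up to a factor $1+\mO(\frac{\log d}d)$.
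\end{enumerate}
\end{thm}

In three dimensions, (a) gives $(4\sqrt2+o(1))s^{3/2}N/(B\sqrt M)$ non-compulsory I/Os for every $s$. The previous coefficient was $8\sqrt2/\sqrt3$. The first bound in (a) is less than $\frac94\ell_d$ for every $d$. By (c), it is less than $\frac74\gamma_d$ for large $d$. Table~\ref{tab} lists some values.

\begin{table}[ht]
\centering
\caption{Bounds on $\gamma_d$, rounded. The last column gives the asymptotic bounds.}\label{tab}
\medskip
\begin{tabular}{l|cccccc|c}
$d$&3&4&5&6&7&8&$\to\infty$\\\hline
$D_d$ (see \cite{BEHO})&4&16&48&160&576&4096&\\\hline
Lower bound of \cite{HJ}&1.63&2.08&2.42&2.68&2.90&3.08&$2e$\\
Lower bound here&$>\ell_3$&$>\ell_4$&$>\ell_5$&$>\ell_6$&$>\ell_7$&$>\ell_8$&6.23\\\hline
Upper bound of \cite{HJ}&2.31&6&8&10&12&14&$2(d-1)$\\
Upper bound here&2&2.38&3.04&3.62&4.16&4.27&$4e$\\\hline
Ratio in \cite{HJ}&1.41&2.88&3.31&3.73&4.14&4.55&$\approx d/e$\\
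Ratio here&1.22&1.14&1.26&1.35&1.44&1.39&$<1.75$
\end{tabular}
\end{table}

\subsection{Related Work}

Splitting a computation into rounds is due to Hong and Kung~\cite{HK}. Frumkin and Van der Wijngaart~\cite{FW} and Leopold~\cite{Leo} gave isoperimetric bounds for stencils. Hupp and Jacob~\cite{HJ} sharpened these, and to our knowledge their constants have not been improved. We take from them the idea of sweeping bands and of storing together the inputs that are shared by the same regions. Tiles with diagonal faces are also familiar from parallel computing~\cite{Bis}.

Continuum limits of discrete perimeters are studied in~\cite{CGL}. Lemma~\ref{lem:refine} is an elementary analogue of the interpolation arguments of min-max theory~\cite{Pit}. Building a partition from random translates of one body is a standard device. We follow Kindler, O'Donnell, Rao and Wigderson~\cite{KORW} and Alon and Klartag~\cite{AK}; see Naor~\cite{Naor} for general norms.

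Novaga and Song~\cite{NS} showed that the least Euclidean surface area of a convex lattice tile is asymptotically $\sqrt2$ times that of a ball of equal volume. They average the multi-bubble theorem of Milman and Neeman~\cite{MN} over the center of a Gaussian. We use the same averaging, but need an inequality specific to our norm, because the Euclidean constant corresponds only to $2\sqrt{\pi e}=5.84\ldots$ in (c). Our choice of the Gaussian scale uses the heat flow computation of Bakry and Ledoux~\cite{BL}, in the spirit of Mossel and Neeman~\cite{MoN}.

\section{The Lower Bounds}\label{sec:lower}

We define plans and show that every efficient algorithm yields a good plan. We then prove two isoperimetric results for partitions and transfer them to plans by a round argument.

\subsection{Notation: Dissections and Plans}\label{sec:notation}

We write $|\cdot|$ for volume and for Euclidean length. Let $K\subset\R^n$ be an origin-symmetric convex body with support function $h_K(b)=\max_{x\in K}b\cdot x$. The \emph{$K$-area} of a hypersurface with unit normal $\nu$ is the surface integral of $h_K(\nu)$. For a flat piece $F$ it equals $\max_{v\in K}|F+[0,1]v|$. The $K$-area of the (reduced) boundary of $\Omega$ is denoted by $P_K(\Omega)$.

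Let $\Diamond_d$ be the unit $\ell^1$-ball. Unless stated otherwise, \emph{area} and the \emph{perimeter} $P$ refer to $K=\Diamond_d$, so that $h_K(\nu)=\|\nu\|_\infty$. A line through the interior of a bounded polyhedron $\Omega$ crosses its boundary at least twice. Hence
\begin{equation}\label{eq:proj}
\text{the projection of $\Omega$ along a coordinate axis has $(d-1)$-volume at most }P(\Omega)/2 .
\end{equation}

A \emph{dissection} of a cube $Q=[0,\Lambda]^n$ is a finite family of \emph{cells} $\Omega_i$ with disjoint interiors and union $Q$, each a finite union of full-dimensional convex polytopes. Put
\[
\kappa(K)=\inf\frac1{|Q|}\sum_iP_K(\Omega_i),\qquad \kappa_d=\kappa(\Diamond_d).
\]
The infimum is over all cubes and all dissections whose cells have volume at most one.

\begin{defin}
A \emph{plan} consists of an ordered dissection $\Omega_1,\dots,\Omega_n$ of a cube $Q\subset\R^d$ and numbers $0\le r_{ij}\le a_{ij}$ for $i<j$. Here $a_{ij}$ is the area of the interface between $\Omega_i$ and $\Omega_j$, and $r_{ij}$ is called its \emph{retained} area. The \emph{cost} and the \emph{width} of the plan are
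\[
c=\frac1{|Q|}\Bigl(P(Q)+2\sum_{i<j}(a_{ij}-r_{ij})\Bigr),\qquad
w=\max_t\Bigl(P(\Omega_t)+\sum_{i\le t\le j}r_{ij}\Bigr).
\]
Its \emph{load} is $\max_tL_t$, where $L_t=\sum_{i\le t<j}r_{ij}$. We define $\gamma_d=\inf c\,w^{1/(d-1)}$ over all plans.
\end{defin}

Retained area represents data that stays in internal memory between its two uses. The product $c\,w^{1/(d-1)}$ is invariant under scaling.

We use compactness of sets of finite perimeter and the structure of finite partitions into such sets~\cite[Chapters 3 and 4]{AFP}, as well as the following results.
\begin{itemize}
\item \emph{Wulff's inequality and its stability}~\cite{FMP}. Every $\Omega\subset\R^n$ of finite volume satisfies $P_K(\Omega)\ge n|K|^{1/n}|\Omega|^{1-1/n}$. If the two sides are within a factor $1+\eps$, then $|\Omega\mathbin\triangle K'|\le C_n\sqrt\eps\,|\Omega|$ for a homothetic copy $K'$ of $K$ with volume $|\Omega|$.
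\item \emph{Polyhedral approximation}~\cite{BCG}. A partition of a cube into finitely many sets of finite perimeter can be approximated by dissections with the same index set, so that all volumes and all interface areas converge.
\end{itemize}

\subsection{Refining a Plan}

When the cells are small, the width can be reduced to about the load.

\begin{lem}\label{lem:refine}
For all $A>0$ and $0<\eps<1$ there is $\eta>0$ with the following property. If all cells of a plan have volume at most $\eta$ and perimeter at most $A$, then there is a plan of the same cost whose width exceeds the load of the given plan by at most $3\eps$.
\end{lem}

\begin{proof}
Choose $\delta>0$ with $2\delta^{d-1}\le\eps/2$ and $2(A+1)\delta^{d-1}/\eps\le\eps/2$, and put $\eta=\eps\delta/(2d)$.

Cut $\Omega_t$ by a translate of the cubic lattice of mesh $\delta$. By averaging, some translate creates new area at most $d|\Omega_t|/\delta\le\eps/2$. The resulting parts have total perimeter at most $A+1$. Cut each part $\Pi$ greedily by at most $2P(\Pi)/\eps$ hyperplanes $x_1=\text{const}$, so that each open strip between them contains boundary area at most $\eps/2$ of $\Pi$. Each such cut has area at most $\delta^{d-1}$. Altogether $\Omega_t$ is split into pieces of perimeter at most $\eps$, and the new area inside $\Omega_t$ is at most $\eps$.

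Retain all new interfaces fully. Between a piece of $\Omega_i$ and a piece of $\Omega_j$, retain the fraction $r_{ij}/a_{ij}$ of the area. The cost is unchanged.

For a piece $\Pi$ of $\Omega_t$, let $g(\Pi)$ be its retained area towards cells $\Omega_j$ with $j>t$, minus that towards cells with $j<t$. These numbers sum to $L_t-L_{t-1}$. Keep the order of the cells, and order the pieces of each cell by increasing $g$. The partial sums of $g$ then form a convex sequence. So the retained area between the pieces preceding $\Pi$ and all other pieces is at most $\max\{L_{t-1},L_t\}+\eps$. The expression for the width at $\Pi$ exceeds this area by at most $2P(\Pi)\le2\eps$.
\end{proof}

\subsection{From Algorithms to Plans}

\begin{prop}\label{prop:lower}
Suppose that a sequence of instances of the partial version is solved with at most $(2+2sc/m)N/B$ I/Os, where $c$ is constant. Then $\gamma_d\le c$.
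\end{prop}

\begin{proof}
Call an input vertex \emph{spilled} if it is read more than once. Call an output vertex spilled if one of its partial results is written and read again. Since I/Os are simple, each spilled vertex causes two item transfers besides the $2N$ compulsory ones. Thus at most $scN/m$ vertices are spilled.

Fix $Q=[0,\Lambda]^d$. Disjoint boxes with $\lceil\Lambda m\rceil$ points per side cover all but $o(N)$ points of the grid. As $M=2sm^{d-1}$, one of these boxes contains at most $(c|Q|/2+o(1))M$ spilled vertices. Translate it to the origin and map it into $Q$ by $x\mapsto x/m$. Give each of its spilled vertices mass $1/M$. Along a subsequence these measures converge weakly to a measure $\mu$ on $Q$ with $\mu(Q)\le c|Q|/2$.

\emph{One moment of the computation.}
Fix a moment between two steps in each computation of the sequence. Let $\phi_v(y)$ be $1$ if the term $(y,v)$ has been formed by then, and $0$ otherwise. Call a vertex \emph{open} if some of the terms involving it have been formed and some have not. An open vertex either has an item in internal memory or is spilled. In particular the box has $\mO(M)$ open vertices. Give mass $1/M$ to each vertex of the box that has an item in internal memory, and let $\mu'$ be a subsequential limit. Then $\mu'(Q)\le1$.

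If $\phi_0(y)\ne\phi_0(y+e_k)$, then output $y$ or input $y+e_k$ is open, as comparison with $\phi_{e_k}(y)$ shows. Hence the unions of the cubes $(y+[0,1]^d)/m$ with $\phi_0(y)=1$ have bounded perimeter in $Q$. Along a subsequence they converge in measure to a set $U$.

Let $Y$ be a smooth vector field with compact support in the interior of $Q$. With $v=se_k$ in the $k$-th summand, consider
\[
\Sigma=\sum_{k=1}^d\sum_xY_k(x/m)\Bigl(\bigl[\phi_v(x-v)-\phi_{-v}(x+v)\bigr]+\bigl[\phi_{-v}(x)-\phi_v(x)\bigr]\Bigr).
\]
The first bracket vanishes unless input $x$ is open, and the second unless output $x$ is open. So $\Sigma$ is at most the sum of $\|Y(x/m)\|_1$ over all open vertices. On the other hand,
\begin{align*}
\Sigma&=\sum_{k}\sum_y\Bigl(\phi_v(y)\bigl[Y_k(\tfrac{y+v}m)-Y_k(\tfrac ym)\bigr]+\phi_{-v}(y)\bigl[Y_k(\tfrac ym)-Y_k(\tfrac{y-v}m)\bigr]\Bigr)\\
&=\frac{2s}m\sum_y\phi_0(y)\dv Y(y/m)+\mO(m^{d-2}),
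\end{align*}
because $\phi_{\pm v}(y)=\phi_0(y)$ for all but $\mO(m^{d-1})$ points $y$. Dividing by $M$ and passing to the limit gives $\int_U\dv Y\le\int\|Y\|_1\,d(\mu+\mu')$. By the duality of $\ell^1$ and $\ell^\infty$,
\begin{equation}\label{eq:meas}
\text{the area measure on the reduced boundary of $U$ in the interior of $Q$ is at most }\mu+\mu'.
\end{equation}

\emph{Many moments.}
Fix $n$. Choose $n-1$ moments that split the terms $(y,0)$ of the box into $n$ groups of equal size, up to rounding. Along a common subsequence we obtain measures $\mu'_t$ and sets $\emptyset=U_0\subset U_1\subset\dots\subset U_n=Q$. The sets $\Omega_t=U_t\setminus U_{t-1}$ have volume $|Q|/n$. Their interfaces $\Gamma_{ij}$ are pairwise disjoint. Up to a null set, the reduced boundary of $U_t$ in the interior of $Q$ is $\bigcup_{i\le t<j}\Gamma_{ij}$.

Let $a_{ij}$ be the area of $\Gamma_{ij}$ and put $r_{ij}=(a_{ij}-\mu(\Gamma_{ij}))_+$. By \eqref{eq:meas}, $r_{ij}\le\mu'_t(\Gamma_{ij})$ whenever $i\le t<j$. So the load is at most $1$. Moreover $\sum(a_{ij}-r_{ij})\le\mu(Q)$. So the cost is at most $c+2d/\Lambda$, and $P(\Omega_t)\le2+c|Q|/2+P(Q)$. This bound on the perimeter does not depend on $n$.

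Approximate the partition by a dissection with interface areas $a'_{ij}$, and retain $\min\{r_{ij},a'_{ij}\}$. Given $\eps$, Lemma~\ref{lem:refine} applies if $n$ is large and the approximation is close. It yields $\gamma_d\le(c+2d/\Lambda+\eps)(1+4\eps)^{1/(d-1)}$. Let $\eps\to0$ and $\Lambda\to\infty$.
\end{proof}

\subsection{The Isoperimetric Result in Fixed Dimension}

Wulff's inequality gives $\kappa_d\ge\omega_d:=d|\Diamond_d|^{1/d}=2d/(d!)^{1/d}$.

\begin{lem}\label{lem:strict}
For $d\ge3$ we have $\kappa_d>\omega_d$.
\end{lem}

\begin{proof}
Otherwise there are dissections with $|\Omega_i|\le1$ and $\sum P(\Omega_i)\le(1+\eps)\omega_d|Q|$ for $\eps\to0$. Every cell satisfies $P(\Omega_i)\ge\omega_d|\Omega_i|^{1-1/d}\ge\omega_d|\Omega_i|$. Hence the cells with $P(\Omega_i)>(1+\sqrt\eps)\omega_d|\Omega_i|$ have total volume at most $\sqrt\eps|Q|$. Each other cell has volume $1-o(1)$. By stability it differs in volume $o(1)$ from a translate of $K_0$, the multiple of $\Diamond_d$ with volume one.

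Extend this family of translates periodically, and let $H$ be the sum of their indicator functions. The mean of $|H-1|$ tends to zero. After suitable translations, $H\to1$ in $L^1$ on every ball. The number of translates meeting a fixed ball stays bounded, so a subsequence converges to a tiling of $\R^d$ by translates of $K_0$. A convex polytope that tiles by translations has centrally symmetric facets~\cite{McM}. The facets of $K_0$ are simplices of dimension at least two, a contradiction.
\end{proof}

\subsection{The Isoperimetric Result in High Dimensions}

The aim of this section is the following bound.

\begin{thm}\label{thm:foam}
$\liminf_{d\to\infty}\kappa_d>6.23$.
\end{thm}

We view a dissection through a Gaussian measure. At a suitable scale most of each cell lies in a half-space. Two such half-spaces hardly intersect if their normals form a clearly obtuse angle, and this strengthens the usual estimate by the divergence theorem.

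Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $I=\varphi\circ\Phi^{-1}$. Then $I''=-1/I$. For $f=\Phi(-t)$ and a standard normal variable $\zeta$,
\begin{equation}\label{eq:mills}
tf\le I(f)=\varphi(t)\le(t_++1)f,\qquad \E(\zeta-t)_+=I(f)-tf .
\end{equation}
For $b\in\R^d$ put $q(b)=|b|^2/(d\|b\|_\infty)$, with $q(0)=0$. Note that $\sqrt d\,q(b)\le|b|$.

Let $(A_i)$ be a translate of the periodic extension of a dissection. Let $\xi$ be a standard Gaussian vector in $\R^d$, with density $\varphi_d$. Define
\begin{gather*}
f_i=\Pr[\xi\in A_i]=\Phi(-t_i),\qquad b_i=\E[\xi;\ \xi\in A_i],\\
p=\sum_i\int_{\partial A_i}\|\nu\|_\infty\varphi_d,\qquad\Theta=\sum_i\bigl(I(f_i)-|b_i|\bigr).
\end{gather*}
Half-spaces maximize first moments, so $|b_i|\le I(f_i)$. The Gaussian isoperimetric inequality (see~\cite{BL}) states that $I(f_i)\le\int_{\partial A_i}\varphi_d$. Together with $1\le\sqrt d\|\nu\|_\infty$ and the divergence theorem, it gives
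\begin{equation}\label{eq:basic}
\sum_iI(f_i)\le\sqrt d\,p,\qquad\sum_i\|b_i\|_\infty\le p .
\end{equation}
The next lemma gains a factor of two when $\|\cdot\|_\infty$ is replaced by $q$.

\begin{lem}\label{lem:local}
Let $R\ge1$, $\delta=1/(32R^4)$ and $L\ge2/\delta$. With a constant $C_R$ that depends only on $R$,
\[
\sqrt d\sum_{i:\,t_i\le RL}q(b_i)\le\frac{1+1/R}2\,\sqrt d\,p+\frac LR+\frac R\delta\,\Theta+C_R .
\]
\end{lem}

\begin{proof}
By \eqref{eq:mills}, the indices with $t_i<L/R$ contribute at most $L/R+1$. Let $J$ be the finite set of indices with $L/R\le t_i\le RL$ and $b_i\ne0$. For $i\in J$ put
\[
u_i=\frac{b_i}{|b_i|},\qquad X_i=\frac{b_i}{\sqrt d\,\|b_i\|_\infty}.
\]
Then $X_i\cdot b_i=\sqrt d\,q(b_i)$, $|X_i|\le1$ and $\|X_i\|_1\le\sqrt d$. Call a pair $i,j\in J$ \emph{obtuse} if $u_i\cdot u_j<-1/R$. For $\alpha,\alpha'\in[-1,1]$ we have $|\alpha-\alpha'|\le1-\alpha\alpha'$. Applying this to each coordinate shows that a pair which is not obtuse satisfies
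\begin{equation}\label{eq:jump}
\|X_i-X_j\|_1\le\sqrt d\,(1-X_i\cdot X_j)\le(1+1/R)\sqrt d .
\end{equation}

\emph{Cutoff functions.}
Let $\chi_i(x)=\min\{1,(u_i\cdot x-t_i+\delta L+1)_+\}$. By \eqref{eq:mills},
\[
\E[(t_i-u_i\cdot\xi)_+;\ \xi\in A_i]\le t_if_i-|b_i|+\E(u_i\cdot\xi-t_i)_+=I(f_i)-|b_i| .
\]
Markov's inequality gives
\begin{equation}\label{eq:e1}
\sum_{i\in J}\Pr[\xi\in A_i,\ \chi_i(\xi)<1]\le\frac\Theta{\delta L}.
\end{equation}

Let $\chi(x)$ be the minimum of $1$ and the distance from $x$ to the union of the sets $\{\chi_i\chi_j>0\}$ over all obtuse pairs. Put $\tau_i=t_i-2\delta L\ge L/(2R)$. If $\chi(x)<1$, then $u_i\cdot x\ge\tau_i$ and $u_j\cdot x\ge\tau_j$ for some obtuse pair, because $\delta L\ge2$. For a fixed obtuse pair, the exponential moment of $(\tau_iu_i+\tau_ju_j)\cdot\xi$ bounds the probability of this event by
\[
\exp\Bigl(-\frac{\tau_i^2+\tau_j^2}2-\frac{\tau_i\tau_j}R\Bigr).
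\]
Here $\tau_i\tau_j/R\ge L^2/(4R^3)$, and \eqref{eq:mills} gives $e^{-\tau_i^2/2}\le\sqrt{2\pi}(RL+1)f_i\,e^{L^2/(16R^3)}$. Since $\sum f_i=1$, summing over all obtuse pairs yields
\begin{equation}\label{eq:e2}
\Pr[\chi(\xi)<1]\le2\pi(RL+1)^2e^{-L^2/(8R^3)} .
\end{equation}

\emph{The divergence theorem.}
Define $Y=\chi\chi_iX_i$ on $A_i$ for $i\in J$, and $Y=0$ on the other cells. The cutoffs are $1$-Lipschitz, so $|\dv Y|\le2$ inside the cells. Across any interface the jump of $Y$ has $\ell^1$-norm at most $(1+1/R)\sqrt d$. Indeed, if an index is not in $J$ or the pair is obtuse, then at each point $Y$ vanishes on one side. Otherwise the claim follows from \eqref{eq:jump} and convexity in $(\chi_i,\chi_j)\in[0,1]^2$. Each interface is counted twice in $p$. Gaussian integration by parts on each cell therefore gives
\[
\E[Y(\xi)\cdot\xi]\le2+\frac{1+1/R}2\sqrt d\,p .
\]
On the other hand,
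\begin{align*}
\sum_{i\in J}X_i\cdot b_i-\E[Y(\xi)\cdot\xi]
&=\sum_{i\in J}\E[(1-\chi\chi_i)\,X_i\cdot\xi;\ \xi\in A_i]\\
&\le\sum_{i\in J}\Bigl(t_i\Pr[\xi\in A_i,\ \chi\chi_i<1]+\E(X_i\cdot\xi-t_i)_+\Bigr).
\end{align*}
The last expectation is at most $f_i$, by \eqref{eq:mills} and $|X_i|\le1$. By \eqref{eq:e1}, the whole sum is thus at most $R\Theta/\delta+RL\Pr[\chi<1]+1$. By \eqref{eq:e2}, $RL\Pr[\chi<1]$ is bounded in terms of $R$ alone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:foam}]
Take a dissection with $|\Omega_i|\le1$ and put $\kappa=\sum P(\Omega_i)/|Q|$. We may assume $\kappa\le7$. Fix $R\ge1$. All $o(1)$ terms below tend to zero as $d\to\infty$, uniformly in the dissection.

Extend the dissection periodically, and write $\langle\cdot\rangle$ for the mean over $y\in Q$. For $\sigma>0$ put $L=\sigma\sqrt d$, and apply the notation above to $A_i=(\Omega_i-y)/\sigma$. Then
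\[
f_i(y)=\Pr[y+\sigma\xi\in\Omega_i],\qquad b_i=\sigma\nabla f_i,\qquad\langle p\rangle=\sigma\kappa .
\]
The mean of a sum over all cells equals $|Q|^{-1}$ times the sum, over the cells of one period, of the integrals over $\R^d$.

\emph{Choosing the scale.}
Let $G(\sigma)=\langle\sum I(f_i)\rangle$. By \eqref{eq:basic}, $0\le G/L\le7$. We have $\partial_\sigma f_i=\sigma\Delta f_i$, and $f_i$ has Gaussian decay. Integration by parts and $I''=-1/I$ give $\sigma G'=\langle\sum|b_i|^2/I(f_i)\rangle\le\langle\sum|b_i|\rangle$. Hence
\[
\frac{d}{d\log\sigma}\,\frac GL\le-\frac{\langle\Theta\rangle}L .
\]
Integrating over $d^{1/8}\le L\le d^{1/4}$, we find a scale in this range with $\langle\Theta\rangle/L\le56/\log d$. Fix this scale and put $\theta=\Phi(-RL)$. Averaging \eqref{eq:basic} and Lemma~\ref{lem:local} over $y$ yields
\begin{equation}\label{eq:two}
\Bigl\langle\sum_i\|\nabla f_i\|_\infty\Bigr\rangle\le\kappa,\qquad
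\Bigl\langle\sum_{i:\,f_i>\theta}q(\nabla f_i)\Bigr\rangle\le\frac\kappa2+\frac5R+o(1).
\end{equation}

\emph{Using the bound on the volumes.}
Let $K$ be any origin-symmetric convex body. Since $\int f_i\le1$, the set $\{f_i>u\}$ has volume at most $1/\theta$ for $u\ge\theta$. The coarea formula and Wulff's inequality give
\[
\int_{\{f_i>\theta\}}h_K(\nabla f_i)=\int_\theta^1P_K(\{f_i>u\})\,du\ge d|K|^{1/d}\theta^{1/d}\int(f_i-\theta)_+ .
\]
Here $\theta^{1/d}\to1$, because $L^2\le\sqrt d$. By \eqref{eq:mills}, $\min\{f,\theta\}\le I(f)/(RL)$ for $f\le1-\theta$. At most one $f_i$ exceeds $1-\theta$. So $\langle\sum(f_i-\theta)_+\rangle\ge1-7/R-\theta$, and
\begin{equation}\label{eq:sob}
\Bigl\langle\sum_{i:\,f_i>\theta}h_K(\nabla f_i)\Bigr\rangle\ge d|K|^{1/d}\bigl(1-7/R-o(1)\bigr).
\end{equation}

\emph{Choosing the body.}
Let $\lambda=6/5$ and $\rho(x)=\max_{|u|\le\lambda}(ux-u^2/2)$. Put
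\[
Z=\int_\R e^{-\rho},\qquad\beta=\frac1Z\int_\R\rho\,e^{-\rho},\qquad K=\Bigl\{x\in\R^d:\sum_k\rho(x_k)\le\beta d\Bigr\}.
\]
For $x\in K$ and $u=\lambda b/\|b\|_\infty$ we have $u\cdot x\le\beta d+|u|^2/2$. Therefore
\begin{equation}\label{eq:supp}
h_K(b)\le d\Bigl(\frac\beta\lambda\|b\|_\infty+\frac\lambda2\,q(b)\Bigr).
\end{equation}
Let the coordinates $x_k$ be independent with density $e^{-\rho}/Z$. By the central limit theorem, the event $\beta d-d^{2/3}\le\sum\rho(x_k)\le\beta d$ has probability tending to $1/2$. On this event the joint density is at most $Z^{-d}e^{-\beta d+d^{2/3}}$. Hence $|K|^{1/d}\ge Ze^\beta-o(1)$.

Combine this with \eqref{eq:two}--\eqref{eq:supp}, let $d\to\infty$, and then let $R\to\infty$. We obtain
\[
\liminf_{d\to\infty}\kappa_d\ge\min\Bigl\{7,\ \frac{Ze^\beta}{\beta/\lambda+\lambda/4}\Bigr\}.
\]
To evaluate the fraction, put $Z_0=\int_{-\lambda}^\lambda e^{-x^2/2}dx=1.9297\ldots$ Then $Z=Z_0+2e^{-\lambda^2/2}/\lambda=2.7410\ldots$ The identity $\rho=x\rho'-(\rho')^2/2$ and integration by parts give $\beta=1-Z_0/(2Z)=0.6479\ldots$ Thus $Ze^\beta>5.239$ and $\beta/\lambda+\lambda/4<0.84$, so the fraction exceeds $6.23$.
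\end{proof}

\subsection{Splitting a Plan into Rounds}

\begin{lem}\label{lem:rounds}
$\displaystyle\gamma_d\ge2(d-1)\Bigl(\frac{\kappa_d}{2d}\Bigr)^{d/(d-1)}\ge\Bigl(1-\frac1d\Bigr)d^{-1/(d-1)}\kappa_d$.
\end{lem}

\begin{proof}
Take a plan of width $1$ and cost $c$. Traverse its cells in order, and each cell by increasing $x_1$. Split this traversal into rounds of volume $V$, where the last round may be smaller. This takes fewer than $|Q|/V$ splits.

A split in $\Omega_t$ creates a section of area at most $P(\Omega_t)/2$, by \eqref{eq:proj}. It can separate points of $\Omega_i$ and $\Omega_j$ only if $i\le t\le j$. So the interfaces between different rounds have total area at most $\sum(a_{ij}-r_{ij})+|Q|/V$. The perimeters of the rounds therefore sum to at most $(c+2/V)|Q|$.

By scaling, this sum is at least $\kappa_dV^{-1/d}|Q|$. The choice $V=(2d/\kappa_d)^{d/(d-1)}$ gives $c\ge2(d-1)/V$, which is the first inequality. The second follows from $\kappa_d\ge\omega_d\ge2$.
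\end{proof}

With $\omega_d$ in place of $\kappa_d$, the middle expression equals $\ell_d$. So Lemma~\ref{lem:strict} implies Theorem~\ref{thm:const}(b), and Theorem~\ref{thm:foam} implies Theorem~\ref{thm:const}(c).

\section{Algorithmic Framework for the Upper Bounds}\label{sec:frame}

We show that every plan can be executed, and then construct plans from bands.

\subsection{From Plans to Algorithms}

\begin{prop}\label{prop:upper}
A plan of cost $c$ and width $w<1$ yields an algorithm for the atomic version with at most $\bigl(2+(c+o(1))\,2s/m\bigr)N/B$ I/Os.
\end{prop}

\begin{proof}
Implied constants may depend on the plan and on $s$. Scale the plan by $m$ and tile $\R^d$ with copies of it. Translate the tiling so that no hyperplane spanned by a facet contains a lattice point. Each output then lies in exactly one cell. The grid meets $(1+o(1))N/(m^d|Q|)$ copies. We process them one after another, and the cells of each copy in the order of the plan.

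\emph{Data layout.}
The \emph{signature} of an input is the set of cells containing an output that needs it. Call an input \emph{exceptional} if it lies within a suitable constant distance of a $(d-2)$-dimensional face. There are $\mO(m^{d-2})$ exceptional inputs per copy, and their signatures have bounded size.

Any other input is needed by at most two cells. If it is needed by two, then its $\ell^1$-distance from a facet between them is less than $s$. Let $\nu$ be the normal of this facet and choose $k$ with $|\nu_k|=\|\nu\|_\infty$. Each lattice line in direction $e_k$ contains at most $2s$ such inputs, and the projection of the facet along $e_k$ has volume equal to its area. So an interface of unscaled area $a$ accounts for at most $Ma+\mO(m^{d-2})$ inputs.

In each copy, mark $\lfloor Mr_{ij}\rfloor$ inputs of signature $\{i,j\}$ as \emph{retained}, or all of them if there are fewer. Use one file for each combination of signature and mark, and one file for the outputs of each cell. Each file starts at a block boundary and is sorted lexicographically, with $x_1$ most significant. There are $\mO(1)$ files per copy.

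\emph{Processing a cell.}
Evaluate the outputs of the cell $\Omega_t$ in lexicographic order. Scan all files that the cell needs simultaneously, with one read buffer and one write buffer per file. When output $y$ is evaluated, hold those inputs of these files that lie lexicographically between $y-se_1$ and $y+se_1$. This window contains the stencil of $y$ and moves monotonically. An input leaving the window is discarded if no later cell needs it. Otherwise it stays in internal memory if it is retained, and is appended to a new version of its file if it is not. When the cell is finished, empty the window by the same rule and flush the buffers.

The window contains at most $2s+1$ inputs on each line in direction $e_1$. By \eqref{eq:proj} its size is at most
\[
(2s+1)P(\Omega_t)m^{d-1}/2+\mO(m^{d-2})\le MP(\Omega_t)+\mO(m^{d-2}).
\]
The retained inputs occupy at most $M\sum_{i\le t\le j}r_{ij}$ places. So the algorithm uses at most $wM+\mO(m^{d-2}+B)$ places, which is eventually less than $M$.

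\emph{Counting the I/Os.}
A non-retained input needed by two cells causes one additional write and one additional read. Each face of a copy is shared with one neighboring copy. So there are at most $Mc|Q|+\mO(m^{d-2})$ non-compulsory item transfers per copy. All transfers use full blocks, apart from $\mO(1)=o(M/B)$ I/Os per copy. Multiplying by the number of copies gives $(c+o(1))MN/(m^dB)$ non-compulsory I/Os, and $M/m^d=2s/m$.
\end{proof}

By scaling, $\gamma_d$ is the infimum of the costs of plans of width less than one. Since $2s/m=(2s)^{d/(d-1)}M^{-1/(d-1)}$, Propositions~\ref{prop:lower} and~\ref{prop:upper} prove Theorem~\ref{thm:match}.

\subsection{Band Plans}

Let $T$ be an invertible $d\times d$ matrix whose last row $a$ satisfies $\|a\|_\infty\le1$. Let $\pi:\R^d\to\R^{d-1}$ be given by the other rows, and put $K_T=\pi\Diamond_d$. A periodic dissection $(\Omega_i)$ of $\R^{d-1}$ defines \emph{bands} $\pi^{-1}(\Omega_i)$. We sweep them with the hyperplanes $a\cdot x=\text{const}$.

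\begin{lem}\label{lem:band}
$\gamma_d\le\kappa(K_T)\,|\det T|^{-1/(d-1)}$.
\end{lem}

\begin{proof}
The right side does not change when $\pi$ is scaled, so assume $|\det T|=1$. Then $T$ turns area into $T\Diamond_d$-area. In the new coordinates, a facet with normal $(\nu,0)$ has weight $h_{K_T}(\nu)$, and a facet with normal $e_d$ has weight $\|a\|_\infty\le1$.

Take a dissection in the definition of $\kappa(K_T)$, with value $\kappa$, and extend it periodically. Fix a cube $Q$ of side $\Lambda$. For small $h>0$, use as cells those sets
\[
Q\cap T^{-1}\bigl(\Omega_i\times[jh,(j+1)h]\bigr)
\]
that have interior points. Order them band by band, and within a band by $j$. Retain exactly the interfaces within the bands.

Each retained interface joins consecutive cells and has area at most $|\Omega_i|\le1$. So the load is at most $1$. The walls between the bands have area $\kappa/2$ per unit volume, so the cost is $\kappa+\mO(1/\Lambda)$. As $h\to0$, the volumes of the cells tend to zero and their perimeters stay bounded. Apply Lemma~\ref{lem:refine}, and let $\eps\to0$ and $\Lambda\to\infty$.
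\end{proof}

The next lemma identifies the smallest possible body $K_T$.

\begin{lem}\label{lem:shadow}
$|K_T|\ge|\det T|/F_d$. Equality holds if $a=(1,\dots,1)$ and $a$ spans the kernel of $\pi$.
\end{lem}

\begin{proof}
Let $v$ span the kernel. For $\epsilon\in\{\pm1\}^d$, let $S_\epsilon$ be the facet of $\Diamond_d$ with outer normal $\epsilon$. The images $\pi S_\epsilon$ with $\epsilon\cdot v>0$ tile $K_T$. The prism $S_\epsilon+[0,1]v$ has volume $|\epsilon\cdot v|/(d-1)!$, and its image under $T$ has volume $|\pi S_\epsilon|\,|a\cdot v|$. Thus
\[
\frac{|K_T|}{|\det T|}=\frac{\psi(v)}{(d-1)!\,|a\cdot v|},\qquad\text{where }\psi(v)=\sum_\epsilon(\epsilon\cdot v)_+ .
\]
The function $\psi$ is convex, homogeneous, and invariant under permutations and sign changes of the coordinates. Hence
\[
\psi(v)\ge\frac{\|v\|_1}d\,\psi(1,\dots,1)=\frac{\|v\|_1}d\sum_{j<d/2}(d-2j)\binom dj=\|v\|_1\binom{d-1}{\lfloor(d-1)/2\rfloor}.
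\]
Finally $|a\cdot v|\le\|v\|_1$. Both inequalities are equalities for $a=v=(1,\dots,1)$.
\end{proof}

\section{The Upper Bounds}\label{sec:upper}

\subsection{Upper Bounds for Arbitrary Dimensions}

\subsubsection{Determinant Bands}

Let $T$ be a $\pm1$ matrix with determinant $D_d$. Then $K_T\subset[-1,1]^{d-1}$, so the unit cube shows that $\kappa(K_T)\le2(d-1)$. Lemma~\ref{lem:band} gives
\begin{equation}\label{eq:det}
\gamma_d\le2(d-1)D_d^{-1/(d-1)} .
\end{equation}

\subsubsection{Random Bands: A Bounded Gap in All Dimensions}

The best cross-section for a single band is $K_T$, but this body need not tile. Overlapping random translates lose only a factor of two.

\begin{lem}\label{lem:carve}
Every origin-symmetric convex polytope $K\subset\R^n$ satisfies $\kappa(K)\le2n|K|^{1/n}$.
\end{lem}

\begin{proof}
Let $K_0$ be the multiple of $K$ with volume one, so that $P_K(K_0)=n|K|^{1/n}$. Fix a cube $Q$ and a cube $Q'\supset Q-K_0$. Choose $z_1,z_2,\dots$ independently and uniformly in $Q'$. Almost surely finitely many of the sets $z_i+K_0$ cover $Q$. Assign each point to the first set that contains it. This gives a dissection with cells of volume at most one.

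Every interface lies in a part of some $\partial(z_i+K_0)\cap Q$ that is not covered by the interiors of earlier sets. The expected total $K$-area of these parts is
\[
\sum_{i\ge1}\frac{|Q|}{|Q'|}\,P_K(K_0)\Bigl(1-\frac1{|Q'|}\Bigr)^{i-1}=|Q|\,P_K(K_0).
\]
So some outcome has $\sum P_K(\Omega_i)\le2|Q|P_K(K_0)+P_K(Q)$. Let the side of $Q$ tend to infinity.
\end{proof}

Choose $T$ with equality in Lemma~\ref{lem:shadow}. Lemmas~\ref{lem:band} and~\ref{lem:carve} give
\begin{equation}\label{eq:rand}
\gamma_d\le2(d-1)F_d^{-1/(d-1)}\le4e .
\end{equation}
The last step uses $F_d\ge((d-1)/2e)^{d-1}$, which follows from $j!\ge(j/e)^j$ and the convexity of $x\log x$. Inequalities \eqref{eq:det} and \eqref{eq:rand} prove Theorem~\ref{thm:const}(a). Randomness is used only to find a plan, so the resulting algorithm is deterministic.

The ratio of the first bound in Theorem~\ref{thm:const}(a) to $\ell_d$ is $(d!/\max\{D_d,F_d\})^{1/(d-1)}$. It equals $1$ for $d=2$ and is listed in Table~\ref{tab} for $3\le d\le8$. For $d=9$ we have $d!/F_d=630<(9/4)^8$. Passing from $d\ge9$ to $d+1$ multiplies $d!/F_d$ by at most $2(d+1)/d<9/4$. So the ratio is less than $9/4$ in every dimension.

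\subsubsection{Axis-Parallel Bands: Asymptotically Optimal as the Dimension Grows}

For the identity matrix, Lemma~\ref{lem:band} gives $\gamma_d\le\kappa_{d-1}$. The following lemma and Lemma~\ref{lem:rounds} therefore prove Theorem~\ref{thm:const}(d).

\begin{lem}
$\kappa_{d-1}\le(1+1/d)\,d^{2/(d-1)}\kappa_d$.
\end{lem}

\begin{proof}
Take a dissection of $Q\subset\R^d$ with $|\Omega_i|\le1$ and $\sum P(\Omega_i)=\kappa|Q|$. Call a cell \emph{rough} if its perimeter exceeds $2d^2$. The number of rough cells, and hence their total volume, is at most $\kappa|Q|/(2d^2)$.

Slice $Q$ at a uniformly random height $x_d$. By the coarea formula, the expected sum of the perimeters in the slice is at most $\kappa$ per unit volume. Cut the slices of the rough cells by a random translate of the unit cubic lattice. In expectation this adds at most $2(d-1)\kappa/(2d^2)\le\kappa/d$ per unit volume. By \eqref{eq:proj}, all resulting cells have volume at most $d^2$. Fix an outcome that is no worse than the expectation, and scale it by $d^{-2/(d-1)}$.
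\end{proof}

\subsection{Upper Bounds in 3 and 4 Dimensions}

For $d=3$, the rows $(1,-1,1)$, $(1,1,-1)$ and $(1,1,1)$ have determinant $4$. The bands run in direction $(0,1,1)$. In each band, $x_1-x_2+x_3$ and $x_1+x_2-x_3$ range over intervals of length about $\sqrt{2M/s}$. By \eqref{eq:det}, $\gamma_3\le2$, that is,
\[
C_s(k_1,k_2,k_3)\le\Bigl(2+\bigl(4\sqrt2+o(1)\bigr)\frac{s^{3/2}}{\sqrt M}\Bigr)\frac{k_1k_2k_3}B .
\]
For $d=4$, a Hadamard matrix has determinant $16$ and gives $\gamma_4\le3/\sqrt[3]2$.

Neither value can be improved within Lemma~\ref{lem:band}, whatever the direction, the cross-sections and the sweeping hyperplane. Indeed, Wulff's inequality and Lemma~\ref{lem:shadow} give
\[
\kappa(K_T)\,|\det T|^{-1/(d-1)}\ge(d-1)F_d^{-1/(d-1)} .
\]
The right side equals $2$ for $d=3$ and $3/\sqrt[3]2$ for $d=4$.

\section{Discussion and Future Work}\label{sec:disc}

Theorem~\ref{thm:match} determines how the leading term of the non-compulsory I/Os depends on $s$, $M$ and $B$ in every dimension. It also shows that partial evaluation does not reduce this term. Theorem~\ref{thm:const} shows that neither bound of~\cite{HJ} is tight for $d\ge3$, and it replaces a gap that grows linearly in $d$ by a bounded one.

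The numerical value of $\gamma_d$ remains open for $d\ge3$. We have shown that $4/\sqrt6<\gamma_3\le2$. It is natural to ask whether $\gamma_3=2$ and $\gamma_4=3/\sqrt[3]2$. A smaller value would require a plan that is not made of parallel straight bands swept by parallel hyperplanes. We also do not know whether $\gamma_d$ converges. All its limit points lie in $(6.23,\,4e]$, and by Theorem~\ref{thm:const}(d) they are those of $\kappa_d$.

Finally, Proposition~\ref{prop:lower} and Lemma~\ref{lem:strict} use compactness. They give no rate for the error term in Theorem~\ref{thm:match} and no explicit margin in Theorem~\ref{thm:const}(b). Quantitative versions would be of interest.

\end{document}
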